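\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb{R}}
\def\su{\mathfrak{su}}
\def\tr{\operatorname{tr}}
\def\ind{\operatorname{ind}}
\def\dv{\operatorname{div}}
\def\St{\mathcal{S}}

\begin{document}

\title{On the Gauge Orbits That Miss the Gribov Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dell'Antonio and Zwanziger proved in \cite{DZ} that every gauge orbit meets the Gribov region, if connections are only required to be square integrable and gauge transformations may be singular. We show that for regular connections this is false from dimension four on. A locally $L^4$, finite action $SU(2)$ connection in the Gribov region of $\R^4$ has instanton number $0$ or $\pm1$, with no condition imposed on the gauge at infinity. For $SU(N)$ only finitely many instanton numbers occur. In all other topological sectors, every regular Landau gauge has infinitely many negative Faddeev--Popov modes. In particular, no $SU(2)$ multi-instanton has a regular representative in the Gribov region. For any $SU(N)$ bundle over any manifold of dimension $n\ge4$, the connections whose orbits miss a prescribed finite number of Gribov regions include a $C^1$-open, $L^2$-dense set. With Dirichlet boundary conditions on a star-shaped domain, and for every compact semisimple group, such a set of orbits misses the Coulomb slice altogether. Our technique is to derive a Caccioppoli inequality from the positivity of the Faddeev--Popov operator, and to compare the resulting bounds with the Chern--Weil formula.
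\end{abstract}

\section{Introduction}

This paper concerns the choice of a representative in each orbit of the gauge group $\mathcal G$ on the space $\mathcal A$ of connections. The usual prescription is to intersect the orbit with the \emph{Coulomb slice} $\{A: d_{A_0}^*(A-A_0)=0\}$ through a reference connection $A_0$. This is the horizontal space of the Coulomb connection at $A_0$, and in Euclidean field theory it is called the Landau gauge. Gribov \cite{Gribov} found that an orbit can meet the slice more than once, and Singer \cite{Singer} showed that no continuous choice of representatives exists over $S^3$ or $S^4$. Narasimhan and Ramadas \cite{NR} over $S^3$, and Gryc \cite{Gryc} over Euclidean domains with Dirichlet conditions, showed that the ambiguity is maximal: the restricted holonomy group of the Coulomb connection is dense in the identity component of $\mathcal G$. We take up the prior question of whether a representative exists.

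Gribov's remedy for the ambiguity was to keep only the part of the slice on which the Faddeev--Popov operator $d_{A_0}^*d_A$ is nonnegative. This is the \emph{Gribov region}. The restriction is justified by the statement that every orbit meets this region, and the Gribov--Zwanziger theory rests on that statement \cite{VZ,Pereira}. It was proved in \cite{DZ} (see also \cite{SF}) by minimizing the $L^2$ norm over gauge transformations of class $W^{1,2}$. Such transformations can be discontinuous, and can change the topology of the bundle. Petrache and Rivi\`ere \cite{PR} and Wang \cite{Wang} constructed global gauges on $4$-manifolds with weak-$L^4$ bounds, and these too are allowed to be singular. Such results leave open whether an orbit has some other, regular, point in the Gribov region. The $SU(2)$ instanton of charge one does \cite{Maas}. For higher charge the question is noted as unsettled in \cite{Dudal}.

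We show that almost all topological sectors are excluded. Write $k(A)=\frac1{8\pi^2}\int\tr(F_A\wedge F_A)$ for the instanton number.

\medskip
\noindent{\bf Theorem.} \emph{For each $N\ge2$ there is an integer $k_N$ with the following property. Let $A$ be an $SU(N)$ connection on $\R^4$ with $A\in L^4_{loc}$, $F_A\in L^2$ and $d^*A=0$. If $|k(A)|>k_N$, then the Faddeev--Popov operator of $A$ has infinitely many negative modes. Moreover $k_2=1$, and the instanton numbers of finite action, locally $L^4$ connections in the $SU(2)$ Gribov region are exactly $0$ and $\pm1$.}
\medskip

This is Theorem \ref{sectors} of Section \ref{s:sectors}. It does not conflict with \cite{DZ}. It says that for these sectors the singularities permitted there cannot be avoided, whichever Gribov copy one selects.

There is also a purely local obstruction, present on every manifold and in every topological sector.

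\medskip
\noindent{\bf Theorem.} \emph{Let $P$ be an $SU(N)$ bundle over a Riemannian manifold of dimension $n\ge4$, with any smooth reference connection. Let $U$ be a nonempty open set and $m\ge0$. The connections all of whose Coulomb gauges on $U$ have more than $m$ negative modes in $U$ include a $C^1$-open, $L^2$-dense set.}
\medskip

We prove this as Theorem \ref{local} in Section \ref{s:local}. It implies that a stationary ergodic smooth random connection on $\R^n$ with full support almost surely has no regular representative in the Gribov region (Corollary \ref{random}). In the setting of \cite{Gryc} we can dispense with the Faddeev--Popov operator.

\medskip
\noindent{\bf Theorem.} \emph{Let $O\subset\R^n$, $n\ge4$, be a bounded star-shaped domain with smooth boundary, and let the structure group be compact, connected and semisimple. Impose Dirichlet boundary conditions on connections and gauge transformations. The connections whose orbits do not meet the Coulomb slice at all include a $C^1$-open, $L^2$-dense set.}
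\medskip

This is Theorem \ref{dirichlet} of Section \ref{s:dirichlet}.

A flat connection in Coulomb gauge is locally a harmonic map into the structure group, and we borrow freely from that subject. Averaging the second variation over gradients of linear functions is a standard device; see \cite{SU} for spheres and \cite{HoWei} for $SU(N)$. Compactness and regularity of stable stationary harmonic maps are studied in \cite{HW,LW} for spheres and in \cite{Krantz} for Lie groups. Lemma \ref{nakajima}, which gives the value of $k_2$, is due to Nakajima \cite{Nakajima}. An $\epsilon$-regularity theory for minimizing $SU(2)$ Coulomb gauges is developed in \cite{Wang}. Our connections are neither flat nor minimizing, and with curvature only in $L^2$ the monotonicity formula has a logarithmically divergent error. We replace it by the Caccioppoli inequality of Lemma \ref{cacc}, and we include proofs of the facts about stable cones that we need.

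\section{Background and Notation}

\subsection{The Coulomb Slice and the Gribov Region}

Let $(M,h)$ be a Riemannian manifold of dimension $n\ge4$, possibly with boundary. Let $P\to M$ be a principal bundle whose structure group $K\subseteq SU(N)$ is compact, connected, semisimple and nontrivial, and let $\mathfrak k_P$ be the adjoint bundle. On complex $N\times N$ matrices we use the real inner product $\langle X,Y\rangle=\operatorname{Re}\tr(X^*Y)$. In a trivialization we use the same letter for a connection and its connection form, so that a gauge transformation acts by $A^g=g^{-1}Ag+g^{-1}dg$.

Fix a smooth connection $A_0$. For a connection $A$ we always write
\[
a=A-A_0,\qquad G=F_A-F_{A_0}=d_{A_0}a+a\wedge a .
\]
Unless another class is named, connections are $C^1$ and gauge transformations are $C^2$. This includes the Sobolev classes $H^k$ and $H^{k+1}$, $k>n/2+1$, used in \cite{Gryc}.

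\begin{definition}
Let $U$ be open in the interior of $M$. A connection $A$ is \emph{in Coulomb gauge} on $U$ if $d_{A_0}^*a=0$ there. Its \emph{Faddeev--Popov form} is
\[
Q_A(\omega)=\int\langle d_{A_0}\omega,d_A\omega\rangle,\qquad \omega\in C_c^\infty(U;\mathfrak k_P).
\]
The \emph{index} $\ind(A;U)$ is the supremum of the dimensions of subspaces on which $Q_A$ is negative definite. We call $A$ \emph{stable} on $U$ if its index is zero. The \emph{Gribov region} consists of the connections that are in Coulomb gauge and stable on the interior of $M$.
\end{definition}

The higher Gribov regions are the parts of the slice with index $1,2,\dots$. We include the horizon in the Gribov region and test only with compactly supported $\omega$; both conventions make our theorems stronger.

The form $Q_A$ is affine in $a$, so stability passes to $L^2_{loc}$ limits. If $a\in L^2_{loc}$ is stable, then by mollification $Q_A(\omega)\ge0$ for all compactly supported $\omega\in W^{1,2}\cap L^\infty$. Sections with disjoint supports are $Q_A$-orthogonal, so $\ind(A;U)$ is at least the number of disjoint open subsets of $U$ on which $A$ is unstable.

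\subsection{The Stress Tensor and the Chern--Weil Formula}

The formulas of this subsection hold whenever $a\in W^{1,2}_{loc}\cap L^4_{loc}$, with boundary integrals understood for almost every radius. For a $4$-disc $D\subset M$, the Chern--Weil formula reads
\begin{equation}\label{CW}
\int_D\tr(F_A\wedge F_A-F_{A_0}\wedge F_{A_0})=\int_{\partial D}\tr\big(a\wedge(F_A+F_{A_0})-\tfrac13a^3\big),
\end{equation}
where $a^3=a\wedge a\wedge a$. For $v:S^3\to SU(N)$ we put $\deg v=-\frac1{24\pi^2}\int\tr(v^{-1}dv)^3$. This is an integer, and for $N=2$ it is the mapping degree up to sign.

Define $T_{ij}=\langle a_i,a_j\rangle-\frac12|a|^2h_{ij}$. If $A$ is in Coulomb gauge, then
\begin{equation}\label{stress}
\nabla^iT_{ij}=\langle a^i,\nabla_ia_j-\nabla_ja_i\rangle=\langle a^i,G_{ij}\rangle,
\end{equation}
because $\langle X,[X,Y]\rangle=0$ in $\mathfrak k$. Set
\[
\Theta(x,t)=t^{2-n}\int_{B_t(x)}|a|^2 .
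\]
In the next two lemmas the balls are small and lie in a fixed compact part of the interior of $M$. The constants depend on that part and on $A_0$, but not on $A$. On $\R^n$ with $A_0=0$, all balls are allowed.

\begin{lemma}\label{mono}
Let $A$ be in Coulomb gauge on $B_R(x)$, and let $r$ be the distance from $x$. For almost every $t<R$,
\begin{equation}\label{monoeq}
\partial_t\Theta(x,t)\ge 2t^{2-n}\int_{\partial B_t}|a(\partial_r)|^2-2t^{1-n}\int_{B_t}r|a||G|-Ct\,\Theta(x,t),
\end{equation}
with $C=0$ if the metric is Euclidean. If $|G|\le\Lambda$, then for $t\le R$
\[
\Theta(x,t)^{1/2}\le C\big(\Theta(x,R)^{1/2}+\Lambda R^2\big).
\]
\end{lemma}
\begin{proof}
The vector field $X=r\partial_r$ has $\nabla X=h+O(r^2)$. Integrating $\nabla^i(T_{ij}X^j)$ over $B_t$ and using \eqref{stress} gives
\[
t\int_{\partial B_t}\big(|a(\partial_r)|^2-\tfrac12|a|^2\big)=\int_{B_t}\big(1-\tfrac n2+O(t^2)\big)|a|^2+\int_{B_t}\langle a^i,G_{ij}\rangle X^j ,
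\]
which yields \eqref{monoeq}. If $|G|\le\Lambda$, we get $\partial_t\Theta\ge-C\Lambda t\,\Theta^{1/2}-Ct\,\Theta$, and the last claim follows by integration.
\end{proof}

\subsection{An $L^4$ Estimate}

The right side of \eqref{CW} is cubic in $a$, while $\Theta$ is quadratic. The following lemma bridges the gap. It uses a Morrey--Sobolev inequality familiar in gauge theory from \cite{MR}.

\begin{lemma}\label{L4}
There is $\epsilon_1>0$ with the following property. Suppose that $A$ is in Coulomb gauge on $B_{2r}(p)$, that $a\in W^{1,2}\cap L^4(B_r(p))$, and that $\Theta(x,s)\le\epsilon^2\le\epsilon_1^2$ for all $x\in B_r(p)$ and $s\le r$. Then
\[
r^{4-n}\int_{B_{r/2}(p)}|a|^4\le C\epsilon^2\Big(\epsilon^2+r^{4-n}\int_{B_r(p)}|G|^2\Big).
\]
\end{lemma}
\begin{proof}
Use normal coordinates and rescale so that $r=1$. For $\frac12\le s<t<1$ take a cutoff $\eta\in C_c^\infty(B_t)$ equal to $1$ on $B_s$, with $|d\eta|\le C/(t-s)$. Let $f=|\eta a|$. For $x\in B_1$ and every $\rho>0$, the mean of $f$ over $B_\rho(x)$ is at most $C\epsilon/\rho$. Summing the Poincar\'e inequality over dyadic balls gives
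\[
f(x)\le C\epsilon/\rho+C\rho\,\mathcal M|df|(x)\quad\text{a.e.},
\]
where $\mathcal M$ is the maximal function. Optimizing in $\rho$, we get $f^2\le C\epsilon\,\mathcal M|df|$, and hence $\|f\|_{L^4}^2\le C\epsilon\|df\|_{L^2}$. By Kato's inequality and the Weitzenb\"ock formula,
\[
\|df\|_{L^2}\le C\big(\|d_{A_0}(\eta a)\|_{L^2}+\|d_{A_0}^*(\eta a)\|_{L^2}+\|\eta a\|_{L^2}\big).
\]
Since $d_{A_0}a=G-a\wedge a$ and $d_{A_0}^*a=0$, the bounded function $y(s)=\|a\|^2_{L^4(B_s)}$ satisfies
\[
y(s)\le C\epsilon\,y(t)+C\epsilon\Big(\|G\|_{L^2(B_1)}+\frac{\epsilon}{t-s}\Big).
\]
Choose $\epsilon_1$ with $C\epsilon_1\le\frac14$ and iterate along $s_i=1-2^{-i-1}$. This gives $y(\frac12)\le C\epsilon(\|G\|_{L^2}+\epsilon)$.
\end{proof}

\section{The Gribov Region and the Instanton Number}

Throughout this section $K=SU(N)$.

\subsection{A Caccioppoli Inequality}

A stable Coulomb gauge can be estimated in terms of any other gauge $\tilde A$ of the same connection, with no smallness assumption.

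\begin{lemma}\label{cacc}
Let $P$ be trivialized over $U$. Suppose that $A=\tilde A^g$, with $\tilde A\in L^2(U)$ and $g\in W^{1,2}(U;SU(N))$, and that $A$ is in Coulomb gauge and stable on $U$. For every $\eta\in C_c^\infty(U)$ and every constant matrix $c$ with $|c|\le\sqrt N$,
\begin{equation}\label{cacceq}
\int\eta^2|a|^2\le C\int|d\eta|^2|g-c|^2+C\int\eta^2\big(|\tilde A|^2+|A_0|^2\big),
\end{equation}
where $C=C(n,N)$. If $\tilde A=A_0=0$, then also
\begin{equation}\label{sharp}
\int\eta^2|a|^2\le N(N^2-1)\int|d\eta|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\pi$ be the orthogonal projection from the $N\times N$ matrices onto $\su(N)$, and let $\{S_\alpha\}$ be a real orthonormal basis of the $N\times N$ matrices. Put
\[
R_\alpha=g^{-1}S_\alpha,\qquad \xi_\alpha=\pi(c^*S_\alpha),\qquad W_\alpha=\pi R_\alpha-\xi_\alpha .
\]
At each point $\{R_\alpha\}$ is again an orthonormal basis, and $|W_\alpha|\le|g-c|$. Write $f=|\tilde A|+|A_0|$, so that $g^{-1}dg=a+O(f)$. We drop the index $\alpha$. Since $\pi$ commutes with the adjoint action,
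\[
d_{A_0}W=-\pi(aR)+O(f),\qquad d_AW=-\pi(Ra)-[a,\xi]+O(f).
\]
Since $\langle W,[a,W]\rangle=0$, stability gives
\begin{equation}\label{QW}
0\le Q_A(\eta W)=\int|W|^2|d\eta|^2+2\eta\langle d\eta\otimes W,d_{A_0}W\rangle+\eta^2\langle d_{A_0}W,d_AW\rangle .
\end{equation}
In the last term,
\[
\langle d_{A_0}W,d_AW\rangle=\langle\pi(aR),\pi(Ra)\rangle-\langle a,[\xi,d_{A_0}W]\rangle+O(f|a|+f^2).
\]
Testing $d_{A_0}^*a=0$ against $\eta^2[\xi,W]$ shows that
\[
\Big|\int\eta^2\langle a,[\xi,d_{A_0}W]\rangle\Big|\le C\int|\eta||d\eta||W||a|+C\int\eta^2f|a| .
\]
Now let $\{t_\beta\}$ be an orthonormal basis of $\su(N)$. For $X\in\su(N)$ the completeness relation gives $\sum_\beta t_\beta Xt_\beta=X/N$. Therefore
\[
\sum_\alpha\langle\pi(XR_\alpha),\pi(R_\alpha X)\rangle=\sum_\beta\langle X^*t_\beta,t_\beta X^*\rangle=\sum_\beta\operatorname{Re}\tr(t_\beta Xt_\beta X)=-\frac{|X|^2}N .
\]
Summing \eqref{QW} over $\alpha$, we obtain
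\[
\frac1N\int\eta^2|a|^2\le C\int|d\eta|^2|g-c|^2+|\eta||d\eta||g-c|(|a|+f)+\eta^2(f|a|+f^2).
\]
Young's inequality gives \eqref{cacceq}. If $f=0$, take $c=0$. Then $\sum_\alpha|W_\alpha|^2=N^2-1$ is constant, so the middle term of \eqref{QW} sums to zero, and we get \eqref{sharp}.
\end{proof}

For the rest of this section we work on open subsets of $\R^4$ with $A_0=0$. Thus $a=A$ and $G=F_A$.

\begin{lemma}\label{decay}
There are $\theta\in(0,\frac14)$, $\epsilon_2>0$ and $C$ with the following property. Let $A=\tilde A^g$ be as in Lemma \ref{cacc} on $B_r(x)$, with $\tilde A\in L^4$. If $\Theta(x,r)\le\epsilon_2$, then
\[
\Theta(x,\theta r)\le\tfrac12\Theta(x,r)+C\|\tilde A\|_{L^4(B_r(x))}^2 .
\]
\end{lemma}
\begin{proof}
We may take $x=0$ and $r=1$. If the claim fails for a given $\theta$, there is a sequence with $\Theta_j(0,1)=\delta_j^2\to0$ and $\Theta_j(0,\theta)>\frac12\delta_j^2+j\|\tilde A_j\|_{L^4}^2$. Since $\Theta_j(0,\theta)\le\theta^{-2}\delta_j^2$, we have $\delta_j>0$ and $\|\tilde A_j\|_{L^4}=o(\delta_j)$.

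Let $\bar g_j$ be the mean of $g_j$ and put $v_j=(g_j-\bar g_j)/\delta_j$. Along a subsequence, $g_j$ converges in $L^2$ to a constant $g_\infty\in SU(N)$. Also $v_j$ converges weakly in $W^{1,2}$ and strongly in $L^2$ to some $v$ with $\|dv\|_{L^2}\le1$. The coclosed forms $a_j/\delta_j$ converge to $g_\infty^{-1}dv$ as distributions, so $v$ is harmonic. Hence $\int_{B_{2\theta}}|v-\bar v|^2\le C\theta^6$, where $\bar v$ is the mean over $B_{2\theta}$.

Apply \eqref{cacceq} on $B_{2\theta}$, with $c$ the mean of $g_j$ over that ball. We find $\limsup\Theta_j(0,\theta)/\delta_j^2\le C\theta^2$, with $C$ independent of $\theta$. This is a contradiction if $\theta$ is small.
\end{proof}

Iterating the lemma, we see that if $\Theta(x,r)+\|\tilde A\|^2_{L^4(B_r(x))}$ is small enough, then
\begin{equation}\label{morrey}
\Theta(x,s)\le C\big(\Theta(x,r)+\|\tilde A\|^2_{L^4(B_r(x))}\big)\qquad\text{for all }s\le r .
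\end{equation}
If $\tilde A=0$, then $\Theta(x,s)$ decays like a positive power of $s/r$.

\subsection{Compactness}

\begin{definition}
For $\Omega\subseteq\R^4$ open, $\St(\Omega)$ is the set of $a\in L^2_{loc}(\Omega)$ such that $d^*a=0$, $\dv T=0$, $a$ is stable on $\Omega$, and on each ball $B\Subset\Omega$ we have $a=u^{-1}du$ for some $u\in W^{1,2}(B;SU(N))$.
\end{definition}

The maps $u$ are stable stationary harmonic maps. For $a\in\St(\Omega)$, the equation $\dv T=0$ gives the usual identity
\begin{equation}\label{exactmono}
\Theta(x,t)-\Theta(x,s)=2\int_{B_t(x)\setminus B_s(x)}r^{-2}|a(\partial_r)|^2 .
\end{equation}
Suppose $\Theta(x,t)$ is small enough for one $t$. Then Lemma \ref{decay}, applied at nearby centers, and Morrey's lemma show that $u$ is H\"older continuous near $x$. A continuous weakly harmonic map is smooth. Thus $\Theta(x,0^+)>0$ at every point where $a$ is not smooth.

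We will use Uhlenbeck's theorem \cite[Theorem 1.3]{Uh}. It says that a $W^{1,2}$ connection $A$ on a ball in $\R^4$, with $\|F_A\|_{L^2}$ small enough, equals $\tilde A^g$ with $g\in W^{2,2}$ and $\|\tilde A\|_{L^4}\le C\|F_A\|_{L^2}$.

\begin{proposition}\label{compact}
Let $\Omega_j$ be open sets such that each compact subset of $\Omega$ lies in all but finitely many of them. Let $a_j$ be in Coulomb gauge and stable on $\Omega_j$. Assume either that
\begin{enumerate}
\item[(i)] $a_j\in W^{1,2}_{loc}(\Omega_j)$ and $F_{a_j}\to0$ in $L^2_{loc}(\Omega)$, or that
\item[(ii)] $a_j\in\St(\Omega_j)$.
\end{enumerate}
Then a subsequence converges in $L^2_{loc}(\Omega)$ to some $a\in\St(\Omega)$. Any such convergent subsequence converges in $L^3_{loc}$ on the open set where $a$ is smooth.
\end{proposition}
\begin{proof}
On a ball $B\Subset\Omega$ write $a_j=\tilde A_j^{g_j}$ with $\tilde A_j\to0$ in $L^4(B)$. In case (i) this is Uhlenbeck's theorem, and in case (ii) we take $\tilde A_j=0$. By \eqref{cacceq}, $dg_j$ is bounded in $L^2_{loc}(B)$. Combining \eqref{cacceq} with the Sobolev--Poincar\'e inequality gives
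\[
s^{-4}\int_{B_s}|dg_j|^2\le C\Big(s^{-4}\int_{B_{2s}}|dg_j|^{4/3}\Big)^{3/2}+Cs^{-4}\int_{B_{2s}}|\tilde A_j|^2
\]
for all concentric balls $B_s\subset B_{2s}\subset B$. By Gehring's lemma \cite[Chapter V, Proposition 1.1]{Gia}, $dg_j$ and hence $a_j$ are bounded in $L^q_{loc}(B)$ for some $q\in(2,4)$.

Since $d^*a_j=0$ and $da_j=F_{a_j}-a_j\wedge a_j$, elliptic estimates bound $a_j$ in $W^{1,q/2}_{loc}(B)$. A subsequence therefore converges almost everywhere and in $L^2_{loc}$ to a form $a$. We may also assume that $g_j\to u$ weakly in $W^{1,2}_{loc}$ and almost everywhere, and then $a=u^{-1}du$. A diagonal argument gives a limit on all of $\Omega$, which is in Coulomb gauge and stable. The stress tensors converge in $L^1_{loc}$, and in case (i) we have $|\dv T_j|\le|a_j||F_{a_j}|\to0$ in $L^1_{loc}$ by \eqref{stress}. So $a\in\St(\Omega)$.

If $a$ is smooth near $x$, choose $r$ so that $\Theta(x,4r)$ is very small for $a$. The same then holds for $a_j$ when $j$ is large. By \eqref{morrey}, $a_j$ satisfies the smallness hypothesis of Lemma \ref{L4} on $B_r(x)$, and in case (ii) it is smooth on the closure of that ball. Thus $a_j$ is bounded in $L^4(B_{r/2}(x))$, and interpolation gives convergence in $L^3$.
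\end{proof}

\subsection{Stable Cones}

For $\rho>0$ let $a_\rho(x)=\rho\,a(\rho x)$. A \emph{cone} is an element of $\St(\R^4\setminus\{0\})$ with $a_\rho=a$ for all $\rho$. We will show that cones are smooth and have bounded degree.

The first step concerns harmonic $2$-spheres. The variation used is Valli's \cite{Valli}, and its application to stable cones is due to Krantz \cite{Krantz}. For a harmonic map $v$ from a unit sphere to $SU(N)$ we write $q_v(\omega)=\int\langle d\omega,d\omega+[v^{-1}dv,\omega]\rangle$.

\begin{lemma}\label{twosphere}
If $v:S^2\to SU(N)$ is a nonconstant smooth harmonic map, there is a smooth $\omega:S^2\to\su(N)$ with $q_v(\omega)<-\int|\omega|^2$.
\end{lemma}
\begin{proof}
Let $a=v^{-1}dv$ and $\nabla=d+\frac12a$, and let $z=x+iy$ be a conformal coordinate. The curvature of $\nabla$ is $F_{xy}=-\frac14[a_x,a_y]$, and
\[
q_v(\omega)=\int|\nabla\omega|^2-\tfrac14|[a,\omega]|^2 .
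\]
The operator $\nabla_x+i\nabla_y$ makes $S^2\times\mathbb C^N$ a holomorphic bundle $E$. Because $a$ is flat and coclosed, $\phi=(a_x-ia_y)dz$ is a nonzero holomorphic section of $\operatorname{End}E\otimes\mathcal O(-2)$.

By Grothendieck's theorem $E=\bigoplus\mathcal O(d_i)$, with $\sum d_i=0$. The $d_i$ are not all zero, since $\phi\ne0$. Let $L$ be the sum of the summands of the largest degree $d\ge1$, let $\ell$ be its rank, and let $\Pi$ be the orthogonal projection onto $L$. Comparing degrees shows that $\phi$ vanishes on $L$.

Put $\beta_x=\Pi^\perp(\nabla_x\Pi)\Pi$ and $\alpha_x=\Pi^\perp a_x\Pi$, and likewise for $y$. Then $\beta_y=i\beta_x$ because $L$ is holomorphic, and $\alpha_y=-i\alpha_x$ because $\phi L=0$. For $\omega=i(\Pi-\ell/N)$ we get
\[
q_v(\omega)=\int\big(4|\beta_x|^2-|\alpha_x|^2\big)\,dx\,dy .
\]
The trace of the curvature of $L$ is
\[
\tr\big(\Pi F_{xy}+\Pi[\nabla_x\Pi,\nabla_y\Pi]\big)=2i|\beta_x|^2-\tfrac i2|\alpha_x|^2 .
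\]
Hence $q_v(\omega)=-4\pi\deg L=-4\pi d\ell$. On the other hand $\int|\omega|^2=4\pi\ell(1-\ell/N)<4\pi d\ell$.
\end{proof}

\begin{proposition}\label{cones}
\begin{enumerate}
\item[(a)] If $a\in\St(\R^4\setminus\{0\})$, then $a_{\rho_i}$ converges in $L^2_{loc}$ to a cone for some sequence $\rho_i\to0$.
\item[(b)] Every cone is smooth. It therefore equals $u^{-1}du$, where $u(x)=v(x/|x|)$ and $v:S^3\to SU(N)$ is a smooth harmonic map.
\item[(c)] The supremum $k_N$ of $|\deg v|$ over all cones is finite.
\end{enumerate}
\end{proposition}
\begin{proof}
Elements of $\St$ satisfy $da=-a\wedge a$. By Cartan's formula, if $a(X)=0$ for a smooth vector field $X$, then $a$ is invariant under the flow of $X$.

(a) By \eqref{sharp} and a covering argument, $\int_{B_{2s}\setminus B_s}|a|^2\le Cs^2$ for all $s$. A cutoff at radius $s$ thus creates an error $O(s)$ in the weak equation $\dv T=0$. So that equation, and with it \eqref{exactmono}, holds across the origin. It follows that $\int_{B_1}r^{-2}|a(\partial_r)|^2<\infty$. Any limit of $a_{\rho_i}$ with $\rho_i\to0$ therefore annihilates $\partial_r$ and is a cone. Proposition \ref{compact} provides such a limit.

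(b) We use Federer's dimension reduction. Suppose that the cone $a$ is singular at $x\neq0$. By Proposition \ref{compact}, the forms $s\,a(x+s\,\cdot)$ converge along a sequence $s\to0$ to some $a'\in\St(\R^4)$. For $a'$, the function $\Theta(0,t)$ is a positive constant, so $a'\neq0$ and $a'$ annihilates the radial field. It also annihilates the constant field $x$, because $a$ annihilates the radial field.

If $a'$ were singular at a point $x'\notin\R x$, a second blow-up would give a nonzero $a''\in\St(\R^4)$ annihilating $x$, $x'$ and the radial field. In polar coordinates $(\varrho,\vartheta)$ on the plane orthogonal to $x$ and $x'$, we would have $|a''|=f(\vartheta)/\varrho$. This is locally square integrable only if $f=0$.

So $a'$ is smooth off $\R x$, and is pulled back from a nonconstant harmonic map $w:S^2\to SU(N)$. Use coordinates $t$ along $\R x$ and $(\varrho,\vartheta)\in(0,\infty)\times S^2$ on its orthogonal complement. Test the stability of $a'$ with $\psi(t)\eta(\varrho)\omega(\vartheta)$. Since
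\[
\inf\frac{\int\psi'^2dt}{\int\psi^2dt}=0,\qquad \inf\frac{\int\eta'^2\varrho^2d\varrho}{\int\eta^2d\varrho}=\frac14,
\]
we obtain $q_w(\omega)\ge-\frac14\int|\omega|^2$ for all $\omega$. This contradicts Lemma \ref{twosphere}.

(c) By Proposition \ref{compact}, any sequence of cones has a subsequence converging to a cone. The limit is smooth by (b), so the convergence holds in $L^3(S^3)$ and the degrees converge.
\end{proof}

The next lemma is Nakajima's \cite{Nakajima}. The conformal energy inequality in its proof goes back to Ramanathan \cite{Ram}.

\begin{lemma}\label{nakajima}
$k_2\le1$.
\end{lemma}
\begin{proof}
Identify $SU(2)$ with the unit sphere $S^3\subset\R^4$, and measure $dv$ in the round metrics. The cone given by $v$ has $|a|^2=2|dv|^2/r^2$. Apply \eqref{sharp} to radial $\eta$. Since $\inf\int\eta'^2r^3dr/\int\eta^2r\,dr=1$, we get
\begin{equation}\label{upper}
\int_{S^3}|dv|^2\le3\operatorname{vol}(S^3).
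\end{equation}

For a unit vector $e$ let $t(x)=e\cdot x$, and let $\phi_{s,e}$ be the time $s\ge0$ flow of $\nabla t$ on $S^3$. This map is conformal, and
\[
\int|d(v\circ\phi_{s,e})|^2=\int|dv|^2f_s(t),\qquad f_s(t)=(\cosh s-t\sinh s)^{-1}.
\]
One checks that $\partial_sf_s=tf_s-(1-t^2)f_s'$ and $f_s'\ge0$. The stress tensor of $v$ is divergence free. Testing it against $f_s(t)\nabla t$ gives
\[
\frac d{ds}\int|dv|^2f_s=\int|dv|^2\big(tf_s-(1-t^2)f_s'\big)=-2\int f_s'\,|dv(\nabla t)|^2\le0 .
\]

Suppose $\deg v\ne0$. The mean of $v\circ\phi_{s,e}$ is a continuous $\R^4$-valued function of the point $(\tanh s)e$ in the unit ball, and it extends to the boundary by $v(e)$. It must therefore vanish somewhere. For the corresponding map $w=v\circ\phi_{s,e}$ we have
\[
3\operatorname{vol}(S^3)\le\int|dw|^2\le\int|dv|^2 ,
\]
because the first nonzero eigenvalue of $S^3$ is $3$. By \eqref{upper} equality holds, so the components of $w$ are linear functions. Then $w$ is an orthogonal map, and $\deg v=\pm1$.
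\end{proof}

\subsection{The Topological Sectors of the Gribov Region}\label{s:sectors}

\begin{theorem}\label{sectors}
Let $A$ be an $\su(N)$-valued $1$-form on $\R^4$ with $A\in L^4_{loc}$, $F_A\in L^2$ and $d^*A=0$. If $|k(A)|>k_N$, there is $c>0$ such that
\[
\ind(A;B_R)\ge c\log R\qquad\text{for all large }R .
\]
Moreover $k_2=1$, and the $SU(2)$ Gribov region contains smooth finite action connections with $k=0$, $k=1$ and $k=-1$.
\end{theorem}
\begin{proof}
Since $dA=F_A-A\wedge A\in L^2_{loc}$ and $d^*A=0$, we have $A\in W^{1,2}_{loc}$. It suffices to find $L>1$ such that $A$ is unstable on every annulus $\{r<|x|<Lr\}$ with $r\ge L$.

If there is no such $L$, then $A$ is stable on annuli $\{r_j<|x|<jr_j\}$ with $r_j\ge j$. Let $s_j=\sqrt j\,r_j$. The dilations $A_{s_j}$ are stable on $\{j^{-1/2}<|x|<j^{1/2}\}$. Their curvatures tend to zero in $L^2_{loc}(\R^4\setminus\{0\})$, because the action is finite and scale invariant. By Proposition \ref{compact} we may assume that $A_{s_j}\to a\in\St(\R^4\setminus\{0\})$. By Proposition \ref{cones}(a), $a_{\rho_i}$ converges to a cone $\hat a$ for some $\rho_i\to0$.

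For each $i$ choose $j$ so large that $t_i=\rho_is_j$ has three properties: $t_i\ge i$; the form $A_{t_i}$ is stable on $\{1/i<|x|<i\}$; and $A_{t_i}$ is within $1/i$ of $a_{\rho_i}$ in $L^2$ of this annulus. Then $A_{t_i}\to\hat a$ in $L^2_{loc}(\R^4\setminus\{0\})$. The cone is smooth, so by Proposition \ref{compact} the convergence holds in $L^3_{loc}$.

Take a radial $\zeta\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and write $F_i$ for the curvature of $A_{t_i}$. By \eqref{CW},
\[
\int\zeta\tr(F_i\wedge F_i)=-\int d\zeta\wedge\tr\big(A_{t_i}\wedge F_i-\tfrac13A_{t_i}^3\big).
\]
The left side tends to $8\pi^2k(A)$. The right side tends to $-\frac13\int_{S^3}\tr\hat a^3=8\pi^2\deg v$, where $v$ is the harmonic map of the cone. Hence $|k(A)|\le k_N$, contrary to assumption.

Now let $N=2$. The zero connection is stable. Let $v:S^3\to SU(2)$ be the identity or quaternionic conjugation, and put $u(x)=v(x/|x|)$. The instantons
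\[
A=f\,u^{-1}du,\qquad f=\frac{r^2}{1+r^2},
\]
are smooth and coclosed, and have $k=\pm1$. Their stability was observed in \cite{Maas}, and can be seen as follows. In polar coordinates,
\[
Q_A(\omega)=\int_{\R^4}|\partial_r\omega|^2+\int_0^\infty\Big((1-f)\int_{S^3}|d\omega|^2+f\,q_v(\omega)\Big)r\,dr .
\]
The Jacobi operator of an isometry of $S^3$ is the Hodge Laplacian on $1$-forms minus $4$, and that Laplacian has lowest eigenvalue $3$. Thus $q_v(\omega)\ge-\int_{S^3}|\omega|^2$. Hardy's inequality $\int_{\R^4}|\partial_r\omega|^2\ge\int_{\R^4}|\omega|^2/r^2$ now gives $Q_A\ge0$. By the first part of the theorem $k_2\ge1$, so $k_2=1$ by Lemma \ref{nakajima}.
\end{proof}

\section{Local Obstructions to the Coulomb Gauge}

We return to an arbitrary $M$ of dimension $n\ge4$, an arbitrary semisimple $K$, and an arbitrary $A_0$. The following definition makes precise the sense of ``open and dense'' used in the Introduction.

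\begin{definition}
A set $\mathcal X$ of connections is \emph{abundant in} an open set $U$ if, for every smooth connection $A_*$ and every $\beta>0$, there is a smooth connection $A$ such that $A-A_*$ has compact support in $U$, $\|A-A_*\|_{L^2}<\beta$, and $A$ is an interior point of $\mathcal X$ for the topology of $C^1$ convergence on compact sets.
\end{definition}

\subsection{Inserting Small Instantons}

Write $\R^n=\R^{n-3}\times\R^3$ with coordinates $(y,z)$. Let $Z=\{|y|=1,\ z=0\}$, and let $\delta$ denote the distance to $Z$. For $n=4$, $Z$ is a pair of points. For a unit vector $e\in\R^{n-3}$ and $\frac14\le s\le\frac12$, consider the $4$-disc
\[
D(e,s)=\{(te,z):(t-1)^2+|z|^2\le s^2\}.
\]
The boundaries of these discs foliate the shell $\{\frac14\le\delta\le\frac12\}$.

Fix a coordinate ball $V$ whose closure lies in an interior chart of $M$ over which $P$ is trivialized. A \emph{cell of size $\rho$} is a coordinate ball of radius $2\rho$ in $V$. We identify it with $B_2\subset\R^n$ by a translation and a dilation, and carry $Z$, the shells and the discs along. Norms are still taken in the metric of $M$.

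We say that $A$ has a \emph{$\Lambda$-lump} in a cell if $|F_A|<\Lambda$ on the shell $\{\frac18\le\delta\le\frac58\}$ and
\[
\Big|\int_D\tr(F_A\wedge F_A)\Big|>4\pi^2\qquad\text{for every disc }D=D(e,s).
\]
This condition is gauge invariant and $C^1$-open.

\begin{lemma}\label{cost}
There is $\epsilon_3>0$ with the following property. Given $\Lambda$, if $\rho$ is small enough and $A$ is in Coulomb gauge with a $\Lambda$-lump in a cell of size $\rho$, then the integral of $|a|^2$ over the cell is at least $\epsilon_3\rho^{n-2}$.
\end{lemma}
\begin{proof}
Suppose that the integral is at most $\epsilon^2\rho^{n-2}$. Put $\Lambda'=\Lambda+\sup_V|F_{A_0}|$ and $\kappa=\epsilon+\Lambda'\rho^2$. Cover the shell $\{\frac14\le\delta\le\frac12\}$ by a bounded number of balls of radius comparable to $\rho$, whose fourfold enlargements lie in $\{\frac18\le\delta\le\frac58\}$. There $|G|\le\Lambda'$, so Lemma \ref{mono} gives the hypothesis of Lemma \ref{L4} with $C\kappa$ in place of $\epsilon$.

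If $\kappa$ is small, we conclude that the integral of $|a|^4$ over the smaller shell is at most $C\kappa^4\rho^{n-4}$. By Fubini's theorem, one of the discs has $\int_{\partial D}|a|^4\le C\kappa^4/\rho$. Now \eqref{CW} and H\"older's inequality give
\[
4\pi^2<C(\rho^4+\kappa^2+\kappa^3).
\]
This is false when $\epsilon$ is below a fixed constant and $\rho$ is small.
\end{proof}

Lumps can be created at almost no cost in $L^2$. The construction is modeled on the dipoles of \cite{BCL}.

\begin{lemma}\label{insert}
Let $A_*$ be smooth, let $\Lambda_*=\sup_V|F_{A_*}|$, and let $\rho$ be small enough in terms of $\Lambda_*$. Given finitely many disjoint cells of size $\rho$ and $\beta>0$, there is a constant $C_1$ such that for all small $\lambda>0$ there is a smooth connection $A_\lambda$ with these properties:
\begin{enumerate}
\item[(i)] $A_\lambda-A_*$ has compact support in the cells, and $\|A_\lambda-A_*\|_{L^2}<\beta$;
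\item[(ii)] $|F_{A_\lambda}|\le|F_{A_*}|+C_1\lambda^{-2}\mathbf 1_{Z_\lambda}$, where $Z_\lambda$ is the coordinate $\lambda$-neighborhood of the union of the spheres $Z$;
\item[(iii)] $A_\lambda$ has a $(\Lambda_*+1)$-lump in each cell.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to treat one cell, in the coordinates of $B_2$. Take a smooth map $\R^3\to SU(2)$ that equals the identity for $|z|\ge1$ and has degree one on $\R^3\cup\{\infty\}$. Compose it with a nontrivial homomorphism $SU(2)\to K$ to get a map $\sigma$. As a map into $SU(N)$, $\sigma$ has nonzero degree, equal up to sign to the Dynkin index of the resulting representation of $SU(2)$.

For small $\tau>0$ set $w(y)=\tau(1-|y|^2)$ and
\[
\gamma(y,z)=\sigma\big(z/w(y)\big)\ \text{ for }|y|<1,\qquad \gamma=1\ \text{ for }|y|\ge1 .
\]
Then $\gamma$ is smooth off $Z$ and equals $1$ outside $\{|y|<1,\ |z|\le w\}$. We have $|\nabla^j\gamma|\le C_{\tau}\delta^{-j}$ for $j=1,2$, and
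\[
\int|d\gamma|^2\le C\int_{|y|<1}w^{-2}w^3\,dy\le C\tau .
\]
We can therefore fix $\tau$ so that $\|A_*^\gamma-A_*\|_{L^2}$ is as small as we wish. On each $\partial D(e,s)$, the map $z/w$ takes the hemisphere $t<1$ diffeomorphically onto $\R^3$, and $\gamma=1$ on the other hemisphere. So $\gamma|_{\partial D}$ has nonzero degree.

Let $\chi$ be a smooth function with values in $[0,1]$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Define
\[
A_\lambda=A_*+\chi(\rho\delta/\lambda)\,(A_*^\gamma-A_*).
\]
This is smooth and satisfies (i). Outside $Z_\lambda$ it equals $A_*^\gamma$, and inside $Z_\lambda$ the bounds on $\nabla^j\gamma$ give $|F_{A_\lambda}|\le C_1\lambda^{-2}$. This proves (ii).

If $\lambda<\rho/8$, then $A_\lambda=A_*^\gamma$ on $\{\frac18\le\delta\le\frac58\}$. By the transformation law of the Chern--Simons form,
\[
\int_D\tr(F_{A_\lambda}\wedge F_{A_\lambda})=\int_D\tr(F_{A_*}\wedge F_{A_*})+8\pi^2\deg(\gamma|_{\partial D}).
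\]
The first term on the right is $O(\Lambda_*^2\rho^4)$, and (iii) follows.
\end{proof}

A ball contains at least $c\rho^{-n}$ disjoint cells of size $\rho$ when $\rho$ is small. If each of them has a lump, Lemma \ref{cost} shows that every Coulomb gauge on that ball satisfies
\begin{equation}\label{lower}
\int|a|^2\ge c\,\epsilon_3\,\rho^{-2}.
\end{equation}
The remaining theorems come from upper bounds on the left side that do not depend on $\rho$.

\subsection{Orbits That Miss Finitely Many Gribov Regions}\label{s:local}

\begin{theorem}\label{local}
Let $K=SU(N)$ and $n\ge4$. Let $U$ be a nonempty open subset of the interior of $M$, and let $m\ge0$. Let $\mathcal X$ be the set of connections $A$ such that $\ind(A^g;U)>m$ whenever $g$ is a gauge transformation over $U$ that puts $A$ in Coulomb gauge. Then $\mathcal X$ is abundant in $U$.
\end{theorem}
\begin{proof}
Let $A_*$ and $\beta<1$ be given. Choose disjoint coordinate balls $V_0,\dots,V_m\Subset U$ as above, and let $V_i'$ be the concentric balls of half the radius. By \eqref{cacceq} with $\tilde A=A$ and $c=0$, there is a number $E$ with the following property. If $\|A-A_*\|_{L^2(V_i)}<2$, and $A^g$ is in Coulomb gauge and stable on $V_i$, then
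\[
\int_{V_i'}|A^g-A_0|^2\le E .
\]
Choose $\rho$ so small that Lemmas \ref{cost} and \ref{insert} apply and the right side of \eqref{lower} exceeds $E$ for each $V_i'$. Fill each $V_i'$ with cells and insert lumps by Lemma \ref{insert}, changing $A_*$ by less than $\beta$ in total.

Every connection $A$ that is $C^1$-close to the result has the same lumps and satisfies $\|A-A_*\|_{L^2(V_i)}<2$. A Coulomb gauge of $A$ is therefore unstable on each of the $m+1$ disjoint balls $V_i$.
\end{proof}

Since the obstruction is local, it becomes typical in large volume.

\begin{corollary}\label{random}
Let $n\ge4$ and $A_0=0$. Let $\mu$ be a probability measure on smooth $SU(N)$ connections over $\R^n$. Suppose that $\mu$ is invariant and ergodic under translations, and gives positive measure to every nonempty $C^1_{loc}$-open set. Then there is $c>0$ such that, for $\mu$-almost every $A$ and all large $R$, every Coulomb gauge of $A$ on $B_R$ has index at least $cR^n$.
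\end{corollary}
\begin{proof}
Let $\mathcal U$ be the interior of the set $\mathcal X$ of Theorem \ref{local}, for $U=B_1$ and $m=0$. By the ergodic theorem, almost surely the set of $x$ with $A(x+\cdot)\in\mathcal U$ has density $\mu(\mathcal U)>0$. For large $R$, a maximal $2$-separated set of such points in $B_{R-1}$ has at least $cR^n$ elements. Every Coulomb gauge is unstable on each of the disjoint unit balls around them.
\end{proof}

\subsection{Dirichlet Boundary Conditions}\label{s:dirichlet}

Let $O\subset\R^n$ be a bounded domain with smooth boundary, star-shaped about the origin, and let $P=\overline O\times K$. Following \cite{Marini,Gryc}, a connection satisfies \emph{Dirichlet boundary conditions} if the tangential part of $A-A_0$ vanishes on $\partial O$. Let $\mathcal C_{Dir}$ be the set of these connections. It is preserved by the group $\mathcal G_{Dir}$ of gauge transformations equal to the identity on $\partial O$. Abundance will now refer to connections in $\mathcal C_{Dir}$.

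\begin{theorem}\label{dirichlet}
Let $n\ge4$, let $K$ be compact, connected and semisimple, and let $A_0$ be any smooth connection. The set of $A\in\mathcal C_{Dir}$ such that no $A^g$ with $g\in\mathcal G_{Dir}$ is in Coulomb gauge is abundant in $O$.
\end{theorem}
\begin{proof}
We begin with a Pohozaev inequality, as in \cite{KW}. Suppose a connection in $\mathcal C_{Dir}$ is in Coulomb gauge, and let $\nu$ be the outward normal. On $\partial O$ the form $a$ is normal, so $T(\nu,x)=\frac12|a|^2\,x\cdot\nu\ge0$. Integrating $\partial_i(T_{ij}x^j)$ over $O$ and using \eqref{stress}, we get
\begin{equation}\label{poh}
\|a\|^2\le\operatorname{diam}(O)\int_O|a||G| ,
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(O)$.

Let $A_*\in\mathcal C_{Dir}$ be smooth and let $\beta>0$. Put
\[
\Lambda=\sup|F_{A_*}|+\sup|F_{A_0}|+1,\qquad C_0=\operatorname{diam}(O)\,\Lambda\operatorname{vol}(O)^{1/2}.
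\]
Fill a ball $V\Subset O$ with cells so small that Lemmas \ref{cost} and \ref{insert} apply and the right side of \eqref{lower} exceeds $(C_0+1)^2$. Let $A_\lambda$ be given by Lemma \ref{insert}. From now on $Z$ denotes the union of the spheres in the cells. Constants $C$ may depend on the cells and on $C_1$, but not on $\lambda$.

Let $A\in\mathcal C_{Dir}$ be so $C^1$-close to $A_\lambda$ that it has the same lumps and $|F_A|\le|F_{A_\lambda}|+1$. Suppose that some $A^g$ with $g\in\mathcal G_{Dir}$ is in Coulomb gauge, and let $a$ and $G$ refer to $A^g$. Then
\[
\|a\|>C_0+1,\qquad |G|\le\Lambda+C_1\lambda^{-2}\mathbf 1_{Z_\lambda}.
\]
We must show that the concentrated curvature contributes little to \eqref{poh}. Set
\[
Y^2=\sup\{\Theta(p,t):p\in Z,\ 2\lambda\le t\le\rho/2\}<\infty .
\]
For $p$ and $t$ in this range, $Z_\lambda\cap B_t(p)$ is covered by $C(t/\lambda)^{n-4}$ balls of radius $2\lambda$ centered on $Z$. The integral of $|a|$ over each of these is at most $C\lambda^{n-1}Y$. Hence
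\[
\int_{B_t(p)}|a||G|\le C\big(t^{n-1}+\lambda t^{n-4}\big)Y .
\]
Integrating \eqref{monoeq} from $t$ to $\rho/2$ and taking the supremum, we find
\[
Y^2\le C\|a\|^2+CY\int_{2\lambda}^{\rho/2}\big(s+\lambda s^{-2}\big)\,ds\le C\|a\|^2+CY .
\]
Thus $Y\le C(1+\|a\|)\le2C\|a\|$. Covering all of $Z_\lambda$ by $C\lambda^{4-n}$ such balls gives
\[
\lambda^{-2}\int_{Z_\lambda}|a|\le C\lambda Y\le C\lambda\|a\| .
\]
Now \eqref{poh} yields $\|a\|\le C_0+C\lambda$. This contradicts $\|a\|>C_0+1$ once $\lambda$ is small.
\end{proof}

\begin{corollary}
Let $n\ge4$, let $K$ be as above, and let $A_0=0$ on $\R^n$. There is a smooth, compactly supported connection that has no Coulomb gauge in $L^2$, none in $L^n$, and none that is $o(1/|x|)$ at infinity.
\end{corollary}
\begin{proof}
Take $O=B_1$ and $A_*=0$ in the last proof, and extend $A_\lambda$ by zero. Each of the three conditions implies $\Theta(0,R)\to0$ as $R\to\infty$. Since $G$ is supported in $B_1$, integrating \eqref{monoeq} over $1<t<\infty$ gives \eqref{poh}. That inequality was the only use made of the boundary condition.
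\end{proof}

Theorem \ref{dirichlet} has two further consequences. First, the geodesics of the $L^2$ metric on $\mathcal C_{Dir}/\mathcal G_{Dir}$ that start at the orbit of $A_0$ are the projections of the lines through $A_0$ in the Coulomb slice \cite{BV}. So there is an open set of orbits that no such geodesic reaches. Second, Hirschfeld \cite{Hirschfeld} proposed that the number of Gribov copies, counted with the sign of the Faddeev--Popov determinant, is the same on all generic orbits. For $A_0=0$, inequality \eqref{poh} shows that the orbit of $0$ meets the slice only at $0$. There the Faddeev--Popov operator is the Dirichlet Laplacian, so the intersection is transverse and the count is $1$. On the open set of Theorem \ref{dirichlet} the count is $0$. The signed count of regular copies is therefore not an invariant.

To summarize, the Coulomb slice and the Gribov region fail to reach every orbit in dimension four and above, and the obstruction is the second Chern form. Two questions remain open. Our bound $k_N$ comes from compactness, and we do not know its value for $N\ge3$. And on a closed manifold our method excludes Coulomb gauges of bounded index, but does not decide whether every orbit has a regular Coulomb gauge of some large index.

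\end{document}
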